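\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=red]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title{The Semistable Yau--Tian--Donaldson Correspondence\\ without Gromov--Hausdorff Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of Chi Li's characterizations of K-semistable Fano manifolds, including the lower bound for the Ding and Mabuchi energies. The compactness theorem of Tian and Chen--Donaldson--Sun is replaced by an integral estimate for the Bergman kernel and by the maximum principle for a plurisubharmonic function of finitely many variables.
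\end{abstract}

\tableofcontents

\section{Introduction}

The Yau--Tian--Donaldson correspondence for Fano manifolds \cite{CDS,Ti15} has a semistable counterpart, due to Li \cite{Li}. We first fix the notation needed to state it. Let $X$ be a Fano manifold of dimension $n$ and let $L=-K_X$. Hermitian metrics on $L$ are written additively, so that a metric $\phi$ gives the norm $|s|_\phi^2=|s|^2e^{-k\phi}$ on sections of $L^k$. It also gives a volume form, namely
\[
e^{-\phi}=|\Omega^{-1}|_\phi^2\,dV(\Omega),\qquad dV(\Omega):=(\sqrt{-1})^{n^2}\Omega\wedge\bar\Omega,
\]
where $\Omega$ is any local frame of $K_X$. Let $\cH$ be the set of smooth metrics with $\omega_\phi:=\ddb\phi>0$. Put $V=(2\pi)^nc_1(X)^n$ and $\mu_\phi=\omega_\phi^n/V$. We fix $\phi_0\in\cH$ with $\int_Xe^{-\phi_0}=1$, and write $\omega_0=\omega_{\phi_0}$.

\begin{definition}[\cite{DT,Ti97}]
A special degeneration of $X$ is a flat projective $\CC^*$-equivariant family over $\CC$, polarized by its relative anticanonical class, whose nonzero fibres are isomorphic to $X$ and whose central fibre is a klt $\mathbb{Q}$-Fano variety. We call $X$ K-semistable if every special degeneration has nonnegative generalized Futaki invariant.
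\end{definition}

Each of the two standard continuity methods has a threshold.
\begin{itemize}
\item Aubin's equation $\Ric(\omega_{\phi_t})=t\omega_{\phi_t}+(1-t)\omega_0$ can be written, for $t>0$, as
\begin{equation}\label{aubin}
\mu_{\phi_t}=e^{-t\phi_t-(1-t)\phi_0}.
\end{equation}
Its threshold is $R(X)=\sup\{t:\Ric(\omega_\phi)\ge t\omega_\phi\text{ for some }\phi\in\cH\}$.
\item For an integer $\lambda\ge1$ and a smooth divisor $D\in|-\lambda K_X|$, the conical equation is
\begin{equation}\label{conical}
\Ric(\omega)=t\omega+2\pi(1-t)[D]/\lambda .
\end{equation}
Its threshold $R(X,D/\lambda)$ is the supremum of the $t\le1$ for which there is a solution in Donaldson's class $C^{2,\alpha,\beta}$ \cite{Do12}.
\end{itemize}

\begin{theorem}[{Li \cite[Theorem 3]{Li}}]\label{main}
For any such $\lambda$ and $D$, the following are equivalent.
\begin{enumerate}
\item[(1)] $X$ is K-semistable.
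\item[(2)] $R(X)=1$.
\item[(3)] $R(X,D/\lambda)=1$.
\item[(4)] $\inf_{\phi\in\cH}\|S(\omega_\phi)-n\|_{L^2}=0$, where $S$ is the scalar curvature.
\item[(5)] The Ding energy is bounded below on $\cH$; equivalently, so is the Mabuchi energy.
\end{enumerate}
\end{theorem}

The difficulty is to reach (5). Li obtains from \cite{CDS,Ti15} a degeneration of $X$ to a singular K\"ahler--Einstein variety, and then transports the lower bound from the central fibre back to $X$. Such a degeneration can also be found along Aubin's path \cite{DS} or the K\"ahler--Ricci flow \cite{CSW}, again through Gromov--Hausdorff limits. Algebraically, it comes from \cite{LWX} and the finite generation theorem of \cite{LXZ}, together with the existence theory for singular K\"ahler--Einstein metrics. Tian's finite-dimensional programme, carried out for arcs by Dervan and Reboulet \cite{DR}, needs the partial $C^0$-estimate \cite{Sz16}, which rests on Cheeger--Colding theory.

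The methods of Berman--Boucksom--Jonsson \cite{BBJ} and Zhang \cite{Zh} avoid all of this, but in the semistable case they stop just short of (5). If $\cD_t$ denotes the Ding energy of \eqref{aubin}, defined in Section \ref{prelim}, they give
\begin{equation}\label{star}
\inf_{\cH}\cD_t>-\infty\quad\text{for every }t\in(0,1),\tag{$*$}
\end{equation}
with no control as $t\to1$. Our contribution is a direct passage to the endpoint.

\begin{theorem}\label{endpoint}
If \eqref{star} holds, then the Ding energy $\cD=\cD_1$ is bounded below.
\end{theorem}

The proof needs one a priori estimate. Let
\[
\cK=\{\phi\in\cH:\Ric(\omega_\phi)\ge\tfrac12\omega_\phi\}.
\]
For $\phi\in\cH$ let $\rho_k=\sum_j|e_j|_\phi^2$, where $\{e_j\}$ is a basis of $H^0(X,L^k)$ that is orthonormal for $\int_X|\cdot|_\phi^2\,\mu_\phi$.

\begin{lem}\label{bergman}
There are an integer $k$, with $L^k$ very ample, and a constant $C$, both depending only on $X$, such that the following holds for every $\phi\in\cK$.
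\begin{enumerate}
\item[(a)] $\rho_k\le C$ and $\int_X\rho_k^{-2/k}\mu_\phi\le C$.
\item[(b)] There are $e_0,\dots,e_n\in H^0(X,L^k)$ with $|e_i|_\phi\le1$, and a set $Q\subset X$ with $\mu_\phi(Q)\ge\frac12$, such that on $Q$
\[
|e_0|_\phi\ge C^{-1},\qquad C^{-1}\mu_\phi\le dV\Big(d\frac{e_1}{e_0}\wedge\dots\wedge d\frac{e_n}{e_0}\Big)\le C\mu_\phi .
\]
\end{enumerate}
\end{lem}

The partial $C^0$-estimate would bound $\rho_k$ from below at every point. The integral bound (a) is much easier: it follows from the Bochner formula and the Ohsawa--Takegoshi theorem. It is enough for us because we compare $\phi$ with the solution of an Aubin--Yau equation twisted by the Bergman metric of $\phi$, rather than with the Bergman metric itself. The energy of that solution is a plurisubharmonic function of the sections. Condition \eqref{star} says that this function grows more slowly than any logarithm on the relevant region, so it is bounded above there.

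\begin{remark}
The reduction to a fixed space of sections is Tian's idea \cite{Ti97}. The plurisubharmonic variation is due to Schumacher \cite{Sc} and, with a twist, to P\u{a}un \cite{Pa}. Making the canonical class positive by adding sections of bounded degree is borrowed from algebraic boundedness arguments \cite{HMX}. Lemma \ref{bergman}(b) is a metric analogue of the birational boundedness in \cite{Ji}, with a different proof.

All cited inputs are stated where they are used. None involves Gromov--Hausdorff limits, the finite generation theorem of \cite{LXZ}, or K\"ahler--Einstein metrics on singular varieties. Only the step (1)$\Rightarrow$\eqref{star} uses the algebraic criterion for K-semistability. That criterion depends on the minimal model program, which Li's proof did not need.
\end{remark}

Section \ref{prelim} collects known results and reduces (1), (2) and (3) to \eqref{star}. Section \ref{proofs} proves the two theorems, assuming Lemma \ref{bergman}, and Section \ref{lemmaproof} proves the lemma. We end with two examples.

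\section{Preliminary results}\label{prelim}

\begin{definition}
For $\phi\in\cH$ and $0<t\le1$, let $f_\phi=\log(\mu_\phi/e^{-\phi})$ and define
\begin{align*}
E(\phi)&=\frac1{(n+1)V}\sum_{j=0}^n\int_X(\phi-\phi_0)\,\omega_\phi^j\wedge\omega_0^{n-j}&&\text{(Monge--Amp\`ere energy)},\\
\cD_t(\phi)&=-E(\phi)-\frac1t\log\int_Xe^{-t\phi-(1-t)\phi_0}&&\text{(twisted Ding energy)},\\
\cM(\phi)&=-E(\phi)+\int_Xf_\phi\,\mu_\phi&&\text{(Mabuchi energy)}.
\end{align*}
\end{definition}

The functionals $\cD_t$ and $\cM$ are unchanged when a constant is added to $\phi$. By Jensen's inequality, $\cM\ge\cD$ and $\cD_t$ is nonincreasing in $t$. The energy $E$ is also defined on bounded plurisubharmonic (psh) metrics. The difference $E(\phi)-E(\psi)$ is given by the same formula with $\psi$ in place of $\phi_0$, and it is at most $\int_X(\phi-\psi)\mu_\psi$.

We quote two standard facts about the continuity methods.

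\begin{prop}\label{known}
\begin{enumerate}
\item[(i)] \textup{(\cite{BM,Be15})} Let $0<t\le1$. Suppose that $\phi\in\cH$ and $\Ric(\omega_\phi)\ge t\omega_\phi$, or that $\phi$ is bounded and $\omega_\phi$ solves \eqref{conical}. Then every bounded $\omega_\phi$-psh function $v$ satisfies
\[
\log\int_Xe^{-tv}\mu_\phi\le-t\,\big(E(\phi+v)-E(\phi)\big).
\]
\item[(ii)] \textup{(\cite{Sz11,Bm})} If \eqref{star} holds, then \eqref{aubin} has a solution $\phi_t\in\cH$ for every $t\in(0,1)$.
\end{enumerate}
\end{prop}

Part (i) says that a twisted K\"ahler--Einstein metric minimizes its Ding energy. Part (ii) holds because a lower bound for $\cD_t$ makes the twisted Mabuchi energy proper at all smaller parameters.

Next we record some classical estimates, in the spirit of \cite[\S2]{DoS}. For $\phi\in\cK$ we abbreviate $\omega=\omega_\phi$, $\mu=\mu_\phi$ and $\Delta=\operatorname{tr}_\omega\ddb$. The bundles $F_{r,a}=\Lambda^rT^*X\otimes L^a$, with $a\ge1$, carry the metrics induced by $\omega$ and $\phi$. We write $\nabla$ for the $(1,0)$-part of the Chern connection and $\|\cdot\|$ for the $L^2(\mu)$-norm. Constants $C,c>0$ never depend on $\phi$.

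Since $\Ric(\omega)\ge0$, the mean curvature of $F_{r,a}$ is at most $na$. So for a smooth section $\xi$ of $F_{r,a}$, the Bochner formula in a unitary frame gives
\begin{equation}\label{bochner}
\Delta|\xi|^2\ge|\nabla\xi|^2+|\bar\partial\xi|^2-2\Big|\sum_i\nabla_i\nabla_{\bar i}\xi\Big|\,|\xi|-na|\xi|^2 .
\end{equation}

\begin{lem}\label{basic}
Let $\phi\in\cK$. The following hold with $C=C(X)$.
\begin{enumerate}
\item[(a)] If $u$ is smooth and $\Delta u\ge-a$, then $\sup u\le\int_Xu\,\mu+Ca$.
\item[(b)] If $0\ne\sigma\in H^0(X,F_{r,a})$, then $\|\nabla\sigma\|^2\le na\|\sigma\|^2$ and
\[
\sup\log|\sigma|^2\le\int_X\log|\sigma|^2\mu+Ca\le\log\|\sigma\|^2+Ca .
\]
\item[(c)] $\rho_k\le Ck^n$ for all $k\ge1$.
\item[(d)] If $\sigma\in H^0(X,F_{n,a})$ and $\sup|\sigma|=1$, then $\int_X|\sigma|^{-2/((2n+3)a)}\mu\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
The volume of $\omega$ is fixed, and its diameter is bounded by Myers' theorem. By Bishop--Gromov and Li--Yau \cite{LY}, the kernel of $P_T=e^{T\Delta}$ with respect to $\mu$ is at most $CT^{-n}$ for $T\le1$, and at least $c$ for $T=1$. If $\Delta u\ge-a$, then $u\le P_Tu+aT$. When $\sup u=0$, taking $T=1$ gives $0\le c\int u\mu+a$, which is (a).

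For holomorphic $\sigma$, integrating \eqref{bochner} bounds $\|\nabla\sigma\|$. Also \eqref{bochner} gives $\Delta\log(|\sigma|^2+\epsilon)\ge-na$, so (b) follows from (a) as $\epsilon\to0$. For $s\in H^0(X,L^k)$, taking $T=1/k$ and using Jensen's inequality gives $|s|^2\le e^nP_{1/k}|s|^2\le Ck^n\|s\|^2$. This is (c).

In (d), the function $u=a^{-1}\log|\sigma|^2\le0$ is $\omega$-psh, and $\int u\mu\ge-C$ by (b). For $y>0$ put $v=\max(u,-y)$. One of the $n+1$ integrals in $E(\phi+v)-E(\phi)$ is at least $-C$ after division by $V$, and the others are at least $-y$. Proposition \ref{known}(i) with $t=\frac12$ then gives
\[
e^{y/2}\mu\{u\le-y\}\le\int_Xe^{-v/2}\mu\le e^{(C+ny)/(2n+2)} .
\]
Hence $\mu\{u\le-y\}\le Ce^{-y/(2n+2)}$, which implies (d).
\end{proof}

The following implications in Theorem \ref{main} predate \cite{Li}, and we quote them as that paper does.
\begin{itemize}
\item If $\cM$ is bounded below, then (2) and (4) hold \cite{BM,Ba}.
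\item If $\cM$ is bounded below, then (3) holds. The log-Mabuchi energy is affine in $t$ and proper for small $t>0$, hence proper for all $0<t<1$, and properness gives a solution of \eqref{conical} \cite{Bm,JMR,LS,SW}.
\item (4) implies (1), by Donaldson's lower bound for the Calabi functional \cite{Do05}.
\end{itemize}

The next proposition is also known. For (1), we include the argument of Zhang \cite{Zh}.

\begin{prop}\label{tostar}
Each of the conditions (1), (2), (3) implies \eqref{star}.
\end{prop}

\begin{proof}
Under (2) or (3), there are $t$ arbitrarily close to $1$ and $\phi$ as in Proposition \ref{known}(i). In both cases $e^{-t\phi-(1-t)\phi_0}\le C\mu_\phi$, with $C$ depending on $\phi$. So that proposition bounds $\cD_t$ from below, and \eqref{star} follows by monotonicity in $t$.

Assume (1). Let $N_k=\dim H^0(X,L^k)$, and let $\delta_k$ be the infimum, over all bases $\{e_j\}$, of the log canonical threshold of $(kN_k)^{-1}\sum_j\operatorname{div}(e_j)$. The algebraic criterion for K-semistability \cite{LX,Fu,Li2,FO,BJ} says that $\lim_k\delta_k\ge1$.

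Fix $0<t<\gamma<1$. By \cite{Ti87} there is $\alpha\in(0,t)$ such that $\int e^{-\alpha u}e^{-\phi_0}\le C$ whenever $\phi=\phi_0+u\in\cH$ and $\sup u=0$. Write $t=\kappa\alpha+(1-\kappa)\gamma$, and choose $\epsilon>0$ with $(1-\kappa)(1+\epsilon)\gamma\le t$. For such $u$, consider the Hermitian form $H_u=\int|\cdot|^2_\phi\,e^{-\phi_0}$ on $H^0(X,L^k)$, and put
\[
E_k(u)=-(kN_k)^{-1}\log\det(H_0^{-1}H_u).
\]
Take $k$ so large that $\gamma':=\gamma k/(k-\gamma)$ lies in $(0,\delta_k)$ and that, for an $H_0$-orthonormal basis $\{e_j\}$,
\[
\beta:=N_k^{-1}\sum_j|e_j|^2_{\phi_0}e^{-\phi_0}\le(1+\epsilon)\mu_{\phi_0}.
\]
The latter is possible by the Bergman asymptotics of the fixed metric $\phi_0$ \cite{Ti90,Bo}. Along the weak geodesic $u_s$ from $0$ to $u$ \cite{Ch}, the energy $E$ is affine, $E_k$ is convex \cite{Be09}, and $\dot u_0\le0$. Therefore
\[
E_k(u)\ge\int_X\dot u_0\,\beta\ge(1+\epsilon)\int_X\dot u_0\,\mu_{\phi_0}=(1+\epsilon)E(\phi).
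\]
Choose $\{e_j\}$ to be $H_u$-orthogonal as well, and let $B=\prod_j|e_j|_{\phi_0}^{2/(kN_k)}$. The arithmetic--geometric mean inequality gives $\int B^ke^{k(E_k(u)-u)}e^{-\phi_0}\le1$. The $H_0$-orthonormal bases form a compact set and $\gamma'<\delta_k$, so $\int B^{-\gamma'}e^{-\phi_0}\le C$ by Demailly--Koll\'ar \cite{DK}. By H\"older's inequality,
\[
\int_Xe^{-\gamma u}e^{-\phi_0}\le Ce^{-\gamma E_k(u)}\le Ce^{-(1+\epsilon)\gamma E(\phi)} .
\]
Interpolating with the exponent $\alpha$ and using $E(\phi)\le0$, we obtain $\int e^{-tu}e^{-\phi_0}\le Ce^{-tE(\phi)}$. This is the lower bound for $\cD_t$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{endpoint}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{endpoint}]
Each of (1), (2), (3) implies \eqref{star}, hence a lower bound for $\cD$, hence a lower bound for $\cM$. A lower bound for $\cM$ implies (2), (3) and (4), and (4) implies (1). So all of these conditions are equivalent.
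\end{proof}

We now set up the finite-dimensional problem. Fix $k$ as in Lemma \ref{bergman} and let $N=N_k$. Let $\cP$ be the smooth irreducible variety of tuples $p=(e_0,\dots,e_{n+N})$ of sections of $L^k$ such that $e_0\ne0$ and $e_{n+1},\dots,e_{n+N}$ is a basis. Each $p$ defines a smooth metric $\chi_p=\frac1k\log\sum_j|e_j|^2$ on $L$. By the Aubin--Yau theorem \cite{Yau}, there is a unique $\psi_p\in\cH$ with
\begin{equation}\label{AY}
\mu_{\psi_p}=e^{\psi_p-2\chi_p}.
\end{equation}
It depends smoothly on $p$, because $\Delta-1$ is invertible. We set
\[
G(p)=E(\psi_p).
\]
By Jensen's inequality, every $\phi\in\cH$ satisfies
\begin{equation}\label{compare}
E(\phi)-G(p)\le\int_X(\phi-\psi_p)\mu_{\psi_p}\le\log\int_Xe^{\phi-2\chi_p}.
\end{equation}

On the complement of the zero set of $e_0$, define
\[
\Omega_p=d\frac{e_1}{e_0}\wedge\dots\wedge d\frac{e_n}{e_0},\qquad w_j=e_j\otimes\Omega_p^{k},\qquad w_p=(w_0,\dots,w_{n+N}).
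\]
Since $L^k\otimes K_X^k$ is trivial, $w_p$ is a map to $\CC^{n+N+1}$. Where $\Omega_p\ne0$ we have
\begin{equation}\label{wform}
e^{-\chi_p}=|w_p|^{-2/k}dV(\Omega_p),\qquad|w_j|^2=|e_j|_\phi^2\big(dV(\Omega_p)/e^{-\phi}\big)^k
\end{equation}
for any metric $\phi$. For $A>1$ let $W_A=\{w\in\CC^{n+N+1}:|w_0|\ge A^{-1},\ |w|\le A\}$.

\begin{prop}\label{bounded}
Assume \eqref{star}. For each $A>1$, the function $G$ is bounded above on the set of $p\in\cP$ with
\begin{equation}\label{good}
\int_{w_p^{-1}(W_A)}dV(\Omega_p)\ge A^{-1}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: $G$ is psh.} This is Schumacher's computation \cite{Sc}. Restrict $p$ to a holomorphic disc with coordinate $\tau$, and write $\psi=\psi_{p(\tau)}$, $\chi=\chi_{p(\tau)}$ and $g_{i\bar j}=\psi_{i\bar j}$. Recall that
\[
G_{\tau\bar\tau}=\int_Xh\,\mu_\psi,\qquad h=\psi_{\tau\bar\tau}-g^{i\bar j}\psi_{\tau\bar j}\psi_{i\bar\tau}.
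\]
At a given point, an affine change of local coordinates that preserves $\tau$ makes $g_{i\bar j}=\delta_{ij}$ and $\psi_{\tau\bar j}=0$. At that point $h=\psi_{\tau\bar\tau}$, and
\[
\Delta h=\sum_i\psi_{\tau\bar\tau i\bar i}-\sum_{i,j}|\psi_{\tau i\bar j}|^2-\sum_{i,j}|\psi_{\tau\bar i\bar j}|^2\le(\log\det g)_{\tau\bar\tau}=h-2\chi_{\tau\bar\tau}\le h .
\]
Here $\Delta$ is the Laplacian of $\omega_\psi$, the last equality is \eqref{AY}, and $\chi$ is psh jointly in $\tau$ and the point of $X$. Integrating over $X$ gives $G_{\tau\bar\tau}\ge0$.

\medskip\noindent\textbf{Step 2: the growth of $G$.} Let $b(p)=\sup_X(\phi_0-\chi_p)$ and $0<t<1$. Since $\int e^{\psi_p-2\chi_p}=1$, H\"older's inequality gives
\[
\Big(\int_Xe^{-\chi_p}\Big)^{1+t}\le\int_Xe^{-t\psi_p-(1-t)\chi_p}\le e^{(1-t)b(p)}\int_Xe^{-t\psi_p-(1-t)\phi_0}.
\]
Applying \eqref{star} to $\psi_p$, we get
\begin{equation}\label{growth}
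tG(p)\le C_t+(1-t)b(p)-(1+t)\log\int_Xe^{-\chi_p}.
\end{equation}
Let $U(p)$ be the matrix that expresses a fixed basis of $H^0(X,L^k)$ in terms of $e_{n+1},\dots,e_{n+N}$. Its entries are regular functions on $\cP$, and
\begin{equation}\label{blog}
b(p)\le C+\tfrac2k\log\|U(p)\|.
\end{equation}

\medskip\noindent\textbf{Step 3: a compactification.} Choose a smooth function $\gamma\ge0$ with compact support in $\{w_0\ne0\}\subset\CC^{n+N+1}$ and equal to $1$ on $W_A$. Then
\[
\Gamma=\gamma\,dV\Big(d\frac{w_1}{w_0}\wedge\dots\wedge d\frac{w_n}{w_0}\Big)
\]
extends by zero to a smooth $(n,n)$-form on $\mathbb{P}^{n+N+1}$. Put
\[
I(p)=\int_Xw_p^*\Gamma=\int_X\gamma(w_p)\,dV(\Omega_p).
\]
By \eqref{wform} we have $I(p)\le C\int_Xe^{-\chi_p}$, and \eqref{good} implies $I(p)\ge A^{-1}$. By Fatou's lemma, $I$ is lower semicontinuous on $\cP$.

The map $w_p(x)$ is algebraic in $(p,x)$. By generic flatness, for $p$ in a dense Zariski open set $\cP^\circ\subset\cP$, the closures of the graphs of $w_p$ form an algebraic family of $n$-cycles in $X\times\mathbb{P}^{n+N+1}$. They define a morphism from $\cP^\circ$ to a projective Chow variety. By Hironaka's theorem, this morphism extends to a smooth projective compactification $\overline\cP$ of $\cP^\circ$ whose boundary is a simple normal crossing divisor. The integral of a smooth form over a cycle is a continuous function on the Chow variety \cite[Chapter 4]{BaM}. Hence $I|_{\cP^\circ}$ extends to a continuous function $\bar I$ on $\overline\cP$.

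\medskip\noindent\textbf{Step 4: the maximum principle.} Consider a point of $\overline\cP$ where $\bar I>0$. Around it choose a closed coordinate polydisc $\{|y_i|\le1\}$ on which $\bar I\ge c$ and on which the boundary divisor is $\{y_1\cdots y_r=0\}$, possibly with $r=0$. The entries of $U$ have poles of finite order along this divisor. So \eqref{growth} and \eqref{blog} give, off the divisor,
\[
G\le C_t+C(1-t)\log|y_1\cdots y_r|^{-1}\qquad(\tfrac12\le t<1),
\]
with $C$ independent of $t$. Thus for every $\epsilon>0$, the psh function $G+\epsilon\log|y_1\cdots y_r|$ tends to $-\infty$ along the divisor. By the maximum principle it is at most $\max_{\mathbb{T}}G$, where $\mathbb{T}$ is the compact torus $\{|y_i|=1\text{ for all }i\}\subset\cP^\circ$. Letting $\epsilon\to0$ shows that $G\le\max_{\mathbb{T}}G$ on the polydisc, off the divisor.

Finitely many such open polydiscs cover the compact set $\{\bar I\ge(2A)^{-1}\}$. Hence $G\le C$ on $\cP^\circ\cap\{I>(2A)^{-1}\}$. Since $I$ is lower semicontinuous, every $p$ satisfying \eqref{good} is a limit of points of this set. The proposition follows from the continuity of $G$.
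\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
We first show that $\cM$ is bounded below on $\cK$. Let $\phi\in\cK$, and add a constant to $\phi$ so that $f=f_\phi$ has $\int f\mu=0$. Then $\cM(\phi)=-E(\phi)$. Since $\ddb f=\omega-\Ric(\omega)\le\omega$, Lemma \ref{basic}(a) gives $f\ge-C$. It follows that $\int|f|\mu\le C$.

Let $p$ consist of the sections $e_0,\dots,e_n$ from Lemma \ref{bergman}(b), followed by an orthonormal basis. Then $\chi_p-\phi\ge\frac1k\log\rho_k$, and Lemma \ref{bergman}(a) gives
\[
\int_Xe^{\phi-2\chi_p}=\int_Xe^{-2(\chi_p-\phi)-f}\mu\le C\int_X\rho_k^{-2/k}\mu\le C .
\]
By \eqref{compare}, $E(\phi)\le G(p)+C$.

Choose $Q'\subset Q$ with $\mu(Q')\ge\frac14$ on which $|f|\le C$. On $Q'$ the volume forms $dV(\Omega_p)$, $\mu$ and $e^{-\phi}$ are uniformly comparable, $|e_0|_\phi\ge c$, and $\sum_j|e_j|_\phi^2\le n+1+\rho_k\le C$. By \eqref{wform}, $p$ satisfies \eqref{good} with $A$ independent of $\phi$. Proposition \ref{bounded} gives $G(p)\le C$, and so $\cM(\phi)\ge-C$.

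Now let $\frac12\le t<1$, and let $\phi_t\in\cK$ solve \eqref{aubin}; it exists by Proposition \ref{known}(ii). By Proposition \ref{known}(i), $\cD_t\ge\cD_t(\phi_t)=-E(\phi_t)$ on $\cH$. Moreover,
\[
\int_Xf_{\phi_t}\mu_{\phi_t}=-\frac{1-t}t\int_X\log\big(\mu_{\phi_t}/e^{-\phi_0}\big)\,\mu_{\phi_t}\le0,
\]
because relative entropy is nonnegative. Therefore $\cD_t(\phi)\ge-E(\phi_t)\ge\cM(\phi_t)\ge-C$ for every $\phi\in\cH$, with $C$ independent of $t$. Fixing $\phi$ and letting $t\to1$ gives $\cD(\phi)\ge-C$.
\end{proof}

\section{Proof of Lemma \ref{bergman}}\label{lemmaproof}

Fix $m$ such that $L^m$ is very ample. Given $\phi\in\cK$, choose any $s_0\in H^0(X,L^m)$ with $\sup|s_0|=1$. For $s\in H^0(X,L^{lm})$ put
\[
\theta(s)=s_0^{l+1}d(s/s_0^l)=s_0\nabla s-l\,s\nabla s_0\in H^0(X,F_{1,(l+1)m}).
\]
We construct the coordinates $e_i/e_0$ one at a time, by means of the following lemma.

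\begin{lem}\label{onemore}
Given $0\le r<n$ and $a\ge1$, there is an integer $l\ge1$, independent of $\phi$ and $s_0$, with the following property. For every $\sigma\in H^0(X,F_{r,a})$ with $\sup|\sigma|=1$, there is $s\in H^0(X,L^{lm})$ with $\|s\|=1$ and $\|\theta(s)\wedge\sigma\|\ge1$.
\end{lem}

\begin{proof}
In this proof, constants depend only on $X$, $m$ and $a$. For large $l$ the main term of $\theta(s)\wedge\sigma$ is $-l\,s\,\xi$, where
\[
\xi=\nabla s_0\wedge\sigma .
\]
We first show that $\xi$ is small only on a small set. The reason is that the curvature of $L$ prevents $\bar\partial\xi$ from vanishing. Indeed, in normal coordinates $x^i$ at a point we have $\nabla_{\bar i}\nabla_js_0=-m\delta_{ij}s_0$, and so $\nabla_{\bar i}\xi=-m\,dx^i\wedge s_0\sigma$. Hence
\[
|\bar\partial\xi|^2=m^2(n-r)|s_0\sigma|^2\ge|s_0\sigma|^2,\qquad\Big|\sum_i\nabla_i\nabla_{\bar i}\xi\Big|\le C|\nabla(s_0\sigma)| .
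\]
We use Kato's inequality, keeping its remainder term. For $\eta>0$ let $h=(|\xi|^2+\eta)^{1/2}$. From \eqref{bochner} and $\big|\partial|\xi|^2\big|^2\le2|\xi|^2(|\nabla\xi|^2+|\bar\partial\xi|^2)$ we get
\[
\Delta h=\frac{\Delta|\xi|^2}{2h}-\frac{\big|\partial|\xi|^2\big|^2}{4h^3}\ge\frac{\eta\,|\bar\partial\xi|^2}{2h^3}-C|\nabla(s_0\sigma)|-C|\nabla s_0| .
\]
The last two terms have bounded integrals, by Lemma \ref{basic}(b). Since $\int\Delta h\,\mu=0$, it follows that
\[
\int_{\{|\xi|^2\le\eta\}}|s_0\sigma|^2\mu\le C\sqrt\eta .
\]
Lemma \ref{basic}(b) also gives $\int\log|s_0\sigma|\,\mu\ge-C$. So for $0<\delta<1$,
\begin{equation}\label{small}
\mu\{|\xi|^2\le\eta\}\le C\delta^{-2}\sqrt\eta+C/\log(1/\delta).
\end{equation}

By Lemma \ref{basic}(c) and Riemann--Roch, there is $C_0$ such that $\rho_k\le C_0N_k$ for all $k=lm$. Choose $\delta$, and then $\eta$, so that the right side of \eqref{small} is at most $1/(2C_0)$. Since $\int\rho_k\mu=N_k$, we obtain
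\[
\int_X\rho_k|\xi|^2\mu\ge\eta N_k/2\qquad\text{for every }l .
\]
Let $\{e_j\}$ be an orthonormal basis of $H^0(X,L^k)$. We have $l\,e_j\xi=s_0\nabla e_j\wedge\sigma-\theta(e_j)\wedge\sigma$ and $\|\nabla e_j\|^2\le nlm$. Taking norms and summing over $j$ gives
\[
l^2\eta N_k/2\le2nlmN_k+2\sum_j\|\theta(e_j)\wedge\sigma\|^2 .
\]
If $l^2\eta/4-nlm\ge1$, then one of the $e_j$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bergman}]
\textbf{Step 1: coordinates.} Start with $\sigma_0=s_0$ and apply Lemma \ref{onemore} $n$ times. By Lemma \ref{basic}(b), a section $s$ of fixed degree with $\|s\|=1$ satisfies $1\le\sup|s|\le C$ and $\sup|\theta(s)|\le C$. After rescaling, we thus obtain integers $l_1,\dots,l_n$ independent of $\phi$, and sections $s_i\in H^0(X,L^{l_im})$ with $\sup|s_i|=1$, such that the forms $\sigma_i=\theta(s_i)\wedge\sigma_{i-1}$ satisfy $c\le\sup|\sigma_i|\le C$. Put
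\[
z_i=s_i/s_0^{l_i},\qquad\Omega=dz_1\wedge\dots\wedge dz_n,\qquad q=\sum_il_i,\qquad\Theta=s_0^{4q}\sigma_n .
\]
Then $\sigma_n=\pm s_0^{q+n+1}\Omega$, so
\begin{equation}\label{jac}
dV(\Omega)=\frac V{n!}\,|\sigma_n|^2|s_0|^{-2(q+n+1)}\mu\ge c\,|\sigma_n|^2\mu .
\end{equation}
Also $\Theta\in H^0(X,F_{n,a})$ with $a=(5q+n+1)m$. Applying Lemma \ref{basic}(b) to $s_0$ and $\sigma_n$ gives
\begin{equation}\label{theta}
|\Theta|\le C,\qquad\int_X\log|\Theta|\,\mu\ge-C .
\end{equation}

Fix $k=(4n+6)a$, which is a multiple of $m$. By \eqref{theta}, the set $Q=\{|\Theta|\ge c\}$ has $\mu(Q)\ge\frac12$ if $c$ is small. On $Q$, both $|s_0|$ and $|\sigma_n|$ are bounded above and away from zero. So \eqref{jac} proves (b), with $e_0=s_0^{k/m}$ and $e_i=s_is_0^{k/m-l_i}$.

\medskip\noindent\textbf{Step 2: extension from a point.} We use the Ohsawa--Takegoshi theorem \cite{OT} in the following form. Let $Y$ be a Stein manifold, $\Phi$ a smooth psh function on $Y$, and $\zeta$ a holomorphic function with $d\zeta\ne0$ on $Z=\{\zeta=0\}$. For every holomorphic form $g$ of top degree on $Z$ with $\int_Ze^{-\Phi}dV(g)<\infty$, there is a holomorphic form $\tilde g$ of top degree on $Y$ with $\tilde g=g\wedge d\zeta$ along $Z$ and
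\[
\int_Y(1+|\zeta|^2)^{-2}e^{-\Phi}dV(\tilde g)\le C\int_Ze^{-\Phi}dV(g),
\]
where $C$ is an absolute constant.

Take $Y=\{\Theta\ne0\}$. This is an affine manifold, and the $z_i$ are local coordinates at each of its points. Define $\Phi$ on $Y$ by
\[
e^{-\Phi}dV(\Omega)=|\Omega^{-k}|_\phi^2\,|s_0|^{-4q}\mu .
\]
Then $\ddb\Phi=(k-2qm)\omega+\Ric(\omega)\ge0$. Fix $x\in Y$ and let $\zeta_i=z_i-z_i(x)$. On the finite set $\{\zeta_1=\dots=\zeta_n=0\}$, prescribe the value $1$ at $x$ and $0$ elsewhere. Apply the theorem $n$ times, each time absorbing the previous factor $(1+|\zeta_i|^2)^{-2}$ into the psh weight. This gives a holomorphic function $g$ on $Y$ with $g(x)=1$ and
\[
\int_Y|g|^2\prod_i(1+|\zeta_i|^2)^{-2}e^{-\Phi}dV(\Omega)\le Ce^{-\Phi(x)} .
\]
Since $|z_i|\le|s_0|^{-l_i}$ and $|s_0|\le1$, we have $\prod_i(1+|\zeta_i|^2)^{-2}\ge c\,|s_0|^{4q}|s_0(x)|^{4q}$. So, by \eqref{jac}, the section $s=g\,\Omega^{-k}$ of $L^k|_Y$ satisfies
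\[
|s_0(x)|^{4q}\|s\|^2\le C\,|s(x)|^2\,|s_0(x)|^{-4q}\,|\sigma_n(x)|^{-2}.
\]
Being square integrable, $s$ extends holomorphically to $X$. Therefore
\[
\rho_k(x)\ge|s(x)|^2/\|s\|^2\ge c\,|\Theta(x)|^2 .
\]

\medskip\noindent\textbf{Step 3: integrability.} By \eqref{theta}, $c\le\sup|\Theta|\le C$. Since $4/k=2/((2n+3)a)$, Lemma \ref{basic}(d) gives
\[
\int_X\rho_k^{-2/k}\mu\le C\int_X|\Theta|^{-4/k}\mu\le C .
\]
The upper bound for $\rho_k$ is Lemma \ref{basic}(c). This proves (a).
\end{proof}

\section{Examples}

\begin{enumerate}
\item Tian's deformations of the Mukai--Umemura threefold \cite{Ti97} are K-semistable but admit no K\"ahler--Einstein metric; see \cite[\S5]{Li}. On them the infimum of $\cD$ is finite and is not attained. So the bound of Theorem \ref{endpoint} cannot in general come from convergence of Aubin's path on $X$.

\item Tian and Zhang \cite{TZ} have constructed a K-semistable polarized toric surface whose Mabuchi energy decreases logarithmically along a geodesic ray. For general polarizations, then, a lower bound with arbitrarily small linear loss does not imply a lower bound. In our argument, such a logarithmic loss is excluded by Step 4 of Proposition \ref{bounded}. The Fano condition is what allows us to reduce to that step, through the positive Ricci curvature along Aubin's path.
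\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Ba} S. Bando, The K-energy map, almost Einstein K\"ahler metrics and an inequality of the Miyaoka--Yau type, \emph{T\^ohoku Math. J.} 39 (1987).
\bibitem{BM} S. Bando, T. Mabuchi, Uniqueness of Einstein K\"ahler metrics modulo connected group actions, \emph{Adv. Stud. Pure Math.} 10 (1987).
\bibitem{BaM} D. Barlet, J. Magn\'usson, \emph{Complex Analytic Cycles I}, Grundlehren 356, Springer.
\bibitem{Bm} R. Berman, A thermodynamical formalism for Monge--Amp\`ere equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics, \emph{Adv. Math.} 248 (2013).
\bibitem{BBJ} R. Berman, S. Boucksom, M. Jonsson, A variational approach to the Yau--Tian--Donaldson conjecture, \emph{J. Amer. Math. Soc.} 34 (2021).
\bibitem{Be09} B. Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, \emph{Ann. of Math.} 169 (2009).
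\bibitem{Be15} B. Berndtsson, A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry, \emph{Invent. Math.} 200 (2015).
\bibitem{BJ} H. Blum, M. Jonsson, Thresholds, valuations, and K-stability, \emph{Adv. Math.} 365 (2020).
\bibitem{Bo} T. Bouche, Convergence de la m\'etrique de Fubini--Study d'un fibr\'e lin\'eaire positif, \emph{Ann. Inst. Fourier} 40 (1990).
\bibitem{Ch} X. Chen, The space of K\"ahler metrics, \emph{J. Differential Geom.} 56 (2000).
\bibitem{CDS} X. Chen, S. Donaldson, S. Sun, K\"ahler--Einstein metrics on Fano manifolds I--III, \emph{J. Amer. Math. Soc.} 28 (2015).
\bibitem{CSW} X. Chen, S. Sun, B. Wang, K\"ahler--Ricci flow, K\"ahler--Einstein metric, and K-stability, \emph{Geom. Topol.} 22 (2018).
\bibitem{DS} V. Datar, G. Sz\'ekelyhidi, K\"ahler--Einstein metrics along the smooth continuity method, \emph{Geom. Funct. Anal.} 26 (2016).
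\bibitem{DK} J.-P. Demailly, J. Koll\'ar, Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 34 (2001).
\bibitem{DR} R. Dervan, R. Reboulet, Arcs, stability of pairs and the Mabuchi functional, arXiv:2409.13617.
\bibitem{DT} W. Ding, G. Tian, K\"ahler--Einstein metrics and the generalized Futaki invariant, \emph{Invent. Math.} 110 (1992).
\bibitem{Do05} S. Donaldson, Lower bounds on the Calabi functional, \emph{J. Differential Geom.} 70 (2005).
\bibitem{Do12} S. Donaldson, K\"ahler metrics with cone singularities along a divisor, in \emph{Essays in Mathematics and its Applications}, Springer, 2012.
\bibitem{DoS} S. Donaldson, S. Sun, Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry, \emph{Acta Math.} 213 (2014).
\bibitem{Fu} K. Fujita, A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties, \emph{J. Reine Angew. Math.} 751 (2019).
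\bibitem{FO} K. Fujita, Y. Odaka, On the K-stability of Fano varieties and anticanonical divisors, \emph{Tohoku Math. J.} 70 (2018).
\bibitem{HMX} C. Hacon, J. McKernan, C. Xu, ACC for log canonical thresholds, \emph{Ann. of Math.} 180 (2014).
\bibitem{JMR} T. Jeffres, R. Mazzeo, Y. Rubinstein, K\"ahler--Einstein metrics with edge singularities, \emph{Ann. of Math.} 183 (2016).
\bibitem{Ji} C. Jiang, Boundedness of $\mathbb{Q}$-Fano varieties with degrees and alpha-invariants bounded from below, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).
\bibitem{Li} C. Li, Yau--Tian--Donaldson correspondence for K-semistable Fano manifolds, \emph{J. Reine Angew. Math.} 733 (2017); arXiv:1302.6681.
\bibitem{Li2} C. Li, K-semistability is equivariant volume minimization, \emph{Duke Math. J.} 166 (2017).
\bibitem{LS} C. Li, S. Sun, Conical K\"ahler--Einstein metrics revisited, \emph{Comm. Math. Phys.} 331 (2014).
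\bibitem{LWX} C. Li, X. Wang, C. Xu, Algebraicity of the metric tangent cones and equivariant K-stability, \emph{J. Amer. Math. Soc.} 34 (2021).
\bibitem{LX} C. Li, C. Xu, Special test configuration and K-stability of Fano varieties, \emph{Ann. of Math.} 180 (2014).
\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986).
\bibitem{LXZ} Y. Liu, C. Xu, Z. Zhuang, Finite generation for valuations computing stability thresholds and applications to K-stability, \emph{Ann. of Math.} 196 (2022).
\bibitem{OT} T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic functions, \emph{Math. Z.} 195 (1987).
\bibitem{Pa} M. P\u{a}un, Relative adjoint transcendental classes and Albanese map of compact K\"ahler manifolds with nef Ricci curvature, \emph{Adv. Stud. Pure Math.} 74 (2017).
\bibitem{Sc} G. Schumacher, Positivity of relative canonical bundles and applications, \emph{Invent. Math.} 190 (2012).
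\bibitem{SW} J. Song, X. Wang, The greatest Ricci lower bound, conical Einstein metrics and Chern number inequality, \emph{Geom. Topol.} 20 (2016).
\bibitem{Sz11} G. Sz\'ekelyhidi, Greatest lower bounds on the Ricci curvature of Fano manifolds, \emph{Compos. Math.} 147 (2011).
\bibitem{Sz16} G. Sz\'ekelyhidi, The partial $C^0$-estimate along the continuity method, \emph{J. Amer. Math. Soc.} 29 (2016).
\bibitem{Ti87} G. Tian, On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$, \emph{Invent. Math.} 89 (1987).
\bibitem{Ti90} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, \emph{J. Differential Geom.} 32 (1990).
\bibitem{Ti97} G. Tian, K\"ahler--Einstein metrics with positive scalar curvature, \emph{Invent. Math.} 130 (1997).
\bibitem{Ti15} G. Tian, K-stability and K\"ahler--Einstein metrics, \emph{Comm. Pure Appl. Math.} 68 (2015).
\bibitem{TZ} G. Tian, K. Zhang, On the geometry of K-semistable manifolds, arXiv:2612.01921.
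\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I, \emph{Comm. Pure Appl. Math.} 31 (1978).
\bibitem{Zh} K. Zhang, A quantization proof of the uniform Yau--Tian--Donaldson conjecture, \emph{J. Eur. Math. Soc.} 26 (2024); arXiv:2102.02438.
\end{thebibliography}

\end{document}
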